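\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Proof of an exact Mott critical point in an anisotropic\\ two-dimensional model of correlated electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quarter-filled extended Hubbard model on a square lattice with
$V=+\infty$ and hopping amplitudes $t$ and $t'$ along the two axes. The energy of one
domain wall gives the lower bound $U_c\ge 4t/\pi$ on the critical repulsion. We prove
that $U_c=4t/\pi$ exactly in a finite range $|t'|\le\kappa t$, with no extra term in the
Hamiltonian. The charge gap is $U-U_c$ above the transition, and the density of local
pairs vanishes continuously, as an inverse logarithm, when $U_c$ is approached from
below. For $t'=t$ we prove $4t/\pi\le U_c\le 4\sqrt2\,t/3$; the exact value there
remains open.
\end{abstract}
\maketitle

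Critical couplings of Mott transitions are seldom known exactly above one dimension. A
natural place to look for one is the extended Hubbard model
\begin{equation}
H=-\sum_{\langle ij\rangle,\sigma}t_{ij}\,(c^\dagger_{i\sigma}c^{\phantom\dagger}_{j\sigma}+h.c.)
+U\sum_i n_{i\uparrow}n_{i\downarrow}+V\sum_{\langle ij\rangle}n_in_j
\end{equation}
on a square lattice at quarter-filling. We take $t_{ij}=t>0$ on horizontal bonds,
$t_{ij}=t'$ on vertical bonds, and $V=+\infty$, so that two neighbouring sites are never
both occupied. The insulator is then a static checkerboard with free spins.

Mila \cite{mila}, extending work on the chain \cite{mz}, showed for $t'=t$ that a domain
wall in this checkerboard maps onto free fermions, and that its energy changes sign at
$U=4t/\pi$. He identified this value with $U_c$ and left the interaction between walls
for later study. The argument gives only a lower bound, because a bundle of walls or a
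liquid might appear first. Henley and Zhang \cite{hz} examined this by exact
diagonalization. They found that walls repel, and estimated the threshold for a liquid
at $1.25(2)t$ for spinless fermions and $1.33(2)t$ for hard-core bosons, on either side
of $4t/\pi=1.273t$. They also noted that an additional correlated hopping can tip the
balance. To our knowledge, the wall value has not been proved exact for any $t'$.

There are two obstacles. Walls can reconnect, even at $t'=0$. Moreover, for $t'\ne0$ they
gain kinetic energy when they touch, and this attraction competes with a repulsion that
is very weak at large distance. That repulsion has been estimated for elastic strings
\cite{zaanen,orland} and recently for two free-fermion strings \cite{wz}, but these
estimates do not exclude binding. For classical solid-on-solid and Gaussian surfaces, a weak
attraction to a hard wall is known not to bind \cite{wetting}. Those proofs create spikes in the
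surface, which a wall with steps $\pm1$ cannot have, so we shall need a different argument.

We work in an $L\times L$ box, $L$ even, surrounded by a frozen checkerboard. The
checkerboard states have energy zero, and $U_c$ is defined as the infimum of the $U$
for which $H\ge0$ at quarter-filling for every $L$. The letters $c$ and $C$ denote
positive absolute constants which may change from line to line.

\smallskip
\noindent\emph{Theorem. There is an absolute constant $\kappa>0$ such that, for
$|t'|\le\kappa t$,
\begin{equation}
U_c=4t/\pi .
\end{equation}
For $U>U_c$ the only ground states are the checkerboard states. As $L\to\infty$ their range of
stability in the chemical potential is $U_c<\mu<U$, so the charge gap is $U-U_c$.
For small $U_c-U>0$, the density $\delta$ of local pairs in any ground state
satisfies, as $L\to\infty$,
\begin{equation}
\frac{c}{\ln[t/(U_c-U)]}\le\delta\le\frac{C}{\ln[t/(U_c-U)]}.
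\label{onset}
\end{equation}
For $t'=t$ one has $4t/\pi\le U_c\le4\sqrt2\,t/3$.}
\smallskip

Let us first remove the spins and the local pairs. Let $D$ be the number of local pairs,
and $L^2/2-v$ the number of occupied sites. Both are conserved, since an electron
leaving a pair would violate the constraint. At quarter-filling $D=v$. For a normalized
state, let $\psi(\eta)\ge0$ be the norm of its component with occupied set $\eta$. We call
the elements of $\eta$ particles. Each hop acts between two such components with norm
at most one, so
\begin{equation}
\langle H\rangle\ge U\langle D\rangle-tT_x-|t'|T_y,\qquad
T_{x,y}=\sum_{\eta\to\eta'}\psi(\eta)\psi(\eta').
\label{dia}
\end{equation}
The sum runs over ordered pairs of allowed configurations related by a horizontal hop
($T_x$) or a vertical hop ($T_y$).

Call a horizontal bond with both ends empty a \emph{doublet}, and locate it at its
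midpoint. Counting bonds shows that there are $2v$ doublets. Two successive doublets of
a row are at a distance $2g+1$, where $g\ge0$ is the number of particles between them.
Let $G=\sum e^{-\Lambda g}$, summed over all such pairs. Our main task is to find
absolute constants $\Lambda,\kappa>0$ such that
\begin{equation}
\frac4\pi\langle v\rangle-T_x\ge2\kappa\langle G\rangle .
\label{key}
\end{equation}
This is enough to control the vertical hops. An empty site can receive at most one hop.
If that hop is vertical, the site lies between two doublets with $g=0$. Using
$2\psi(\eta)\psi(\eta')\le\psi(\eta)^2+\psi(\eta')^2$, we get $T_y\le\langle G\rangle$.
Hence, for $|t'|\le\kappa t$ and at any filling,
\begin{equation}
H\ge UD-\frac{4t}{\pi}\,v+\kappa t\,G .
\label{main}
\end{equation}

To prove (\ref{key}), we assemble the doublets into strings. Take two adjacent rows and
list their particles from left to right. No two share a column, and horizontal hops
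preserve the list. Let $x_1<x_2$ be the columns of two consecutive particles.

If these particles lie in different rows, each row has $x_2-x_1-1$ doublets between
$x_1$ and $x_2$, and we link them in order. If they lie in the same row, we say that they
form a \emph{fork} of size $j=x_2-x_1-2\ge0$. Their row then has $j$ doublets in the
interval, and the other row has $j+2$. We choose an integer $0\le i\le j$, link the first $i$
doublets of the two rows in order, and do the same with the last $j-i$. Two doublets
remain unlinked.

In all cases the positions of linked doublets differ by $\pm1$. Doing this for every
pair of adjacent rows produces strings, each with one doublet per row over some range
of rows. A string has two ends and a fork creates two ends, so the number of strings
equals the number $N_f$ of forks.

Now let a particle hop from $x$ to $x+1$. A doublet moves from $x+3/2$ to $x-1/2$, and
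both neighbouring rows have a doublet at $x+1/2$. In each of the two pairs of rows, the
interval to the right of the particle loses the first doublet of each row. The interval
to its left gains them as its last doublets. Label the doublets by their row and their
rank in the row. The hop preserves all links if we set
\begin{equation}
(j,i)\to(j-1,i-1)\ \ \text{in a fork on the right},\qquad
(j,i)\to(j+1,i)\ \ \text{in a fork on the left},
\label{rule}
\end{equation}
the first rule requiring $i\ge1$. The hop then exchanges two consecutive opposite steps
of one string, which is the elementary move of Ref.~\cite{mila}. Hops to the left are
the inverse moves.

No fixed choice of $i$ is compatible with all hops. We therefore superpose the choices,
in the manner of the IMS localization formula \cite{ims}:
\begin{equation}
\tilde\psi(\eta,\{i\})=\psi(\eta)\prod_{\rm forks}\sqrt{p_j(i)},\qquad
p_j(i)=\binom ji^2\Big/\binom{2j}j .
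\end{equation}
This preserves the distribution of $\eta$. Vandermonde's identity gives
\begin{equation}
\sum_i\sqrt{p_j(i)p_{j+1}(i)}=\sum_i\sqrt{p_j(i)p_{j+1}(i+1)}
=\sqrt{\frac{2j+1}{2j+2}}\equiv1-\epsilon_j .
\end{equation}
The $\epsilon_j$ decrease, with $\epsilon_0<0.293$, $\epsilon_1<0.134$ and $\epsilon_2<0.0872$.

It follows that $T_x=\tilde T+\mathcal R$. Here $\tilde T$ is the sum of
$\tilde\psi\tilde\psi'$ over the moves (\ref{rule}) and their inverses. In $\mathcal R$
each term $\psi(\eta)\psi(\eta')$ carries the weight $1-\prod(1-\epsilon_j)$. The product
is over the forks containing the hopping particle, with $j$ the smaller of the two
sizes. We claim that
\begin{equation}
\mathcal R\le0.6\,\langle N_f\rangle .
\label{rem}
\end{equation}

Since $1-\prod(1-\epsilon_j)\le\sum\epsilon_j$, we may charge $\epsilon_j$ to each fork.
We improve on this in one case. Call a fork a \emph{twin} if its two particles form a
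fork with both neighbouring rows; this property is conserved. For the change
$0\leftrightarrow1$ the two twins together give $1-(1-\epsilon_0)^2=1/2$, so we charge
only $1/4$ to each. For each charge we use
\[
2\psi(\eta)\psi(\eta')\le w_j\psi(\eta)^2+w_j^{-1}\psi(\eta')^2 ,
\]
where the fork has size $j$ in $\eta$ and $j+1$ in $\eta'$. We take $w_0=6/5$ for twins,
$w_1=2/3$, and $w_j=1$ in all other cases.

At most two hops enlarge a given fork, and at most two shrink it. If a fork of size $1$
can shrink from both sides, the four facing sites are empty in both neighbouring rows,
so it is a twin. The total coefficient of $\psi(\eta)^2$ due to one fork is thus at most
\begin{equation}
\begin{array}{ll}
j=0:\quad&\max(2\epsilon_0,\,3/5)=0.6,\\
j=1:&\max(\epsilon_0,\,5/12)+4\epsilon_1/3<0.596,\\
j=2:&3\epsilon_1+2\epsilon_2<0.577,\\
j\ge3:&4\epsilon_2<0.35 .
\end{array}
\end{equation}
This proves (\ref{rem}).

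The moves in $\tilde T$ conserve the links and the positions of the string ends. Fix
these data. The configuration is then determined by the steps of the strings.
Representing a step to the right by a fermion, we can regard $\tilde\psi$ as a vector in
a product of Fock spaces, one per string, which vanishes on forbidden configurations.
As $\tilde\psi\ge0$, we have $\tilde T\le\sum_s\langle A_s\rangle$, where
$A=\sum_{x=1}^{n-1}(a^\dagger_xa^{\phantom\dagger}_{x+1}+h.c.)$ for a string of $n$ steps.
With $a_k=\sum_{x=1}^ne^{-ikx}a_x$, the anticommutation relations give
\begin{equation}
h\equiv\frac{2n}\pi-A=\int_{\cos k<0}\frac{dk}{\pi}|\cos k|\,a_k^\dagger a^{\phantom\dagger}_k
+\int_{\cos k>0}\frac{dk}{\pi}|\cos k|\,a^{\phantom\dagger}_ka_k^\dagger\ \ge0 .
\label{sos}
\end{equation}
A string of $n$ steps contains $n+1$ doublets, so $2v=N_f+\sum_sn_s$. We obtain
\begin{equation}
\frac4\pi\langle v\rangle-T_x\ge\Big(\frac2\pi-0.6\Big)\langle N_f\rangle+\sum_s\langle h_s\rangle .
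\label{chains}
\end{equation}
Since $2/\pi>0.636$, this already settles the value of $U_c$ for $t'=0$.

For $t'\ne0$ we must show that the right-hand side of (\ref{chains}) also bounds $G$.
This is a property of the Fermi sea. Consider fermions on the infinite chain, and write
$a(f)=\sum_x\overline{f(x)}a_x$ and $N=\sum_{x\le0}a_x^\dagger a^{\phantom\dagger}_x$. Let
$\varphi^\pm$ have Fourier transforms $|\cos k|$ restricted to the empty band
$\cos k<0$ (sign $+$) and to the filled band $\cos k>0$ (sign $-$). Let $\varphi^\pm_x$ be
their translates by $x$. The excitation energy near the origin is measured by
\begin{equation}
\mathcal E(\chi)=\sum_x\frac{\|a(\varphi^+_x)\chi\|^2+\|a^\dagger(\varphi^-_x)\chi\|^2}{(1+x^2)^2}.
\end{equation}

\smallskip
\noindent\emph{Lemma. There are absolute constants $\Lambda$ and $C$ such that every
Fock vector $\chi$ supported on $N\le N_0$, for any integer $N_0$, satisfies}
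\begin{equation}
\langle\chi,e^{\Lambda(N-N_0)}\chi\rangle\le C\,\mathcal E(\chi).
\label{lemma}
\end{equation}
\smallskip

Let us first see why this gives (\ref{key}). Fix all strings but one, and let $\chi$ be
the resulting vector for the remaining string, with the sites outside $[1,n]$ empty.
Consider its doublet reached after $\ell$ steps. The next doublet in that row, if there is one,
belongs to another string and is fixed. Hence $g=N_0-N$, where $N$ counts the fermions
on sites $x\le\ell$, and $\chi$ is supported on $g\ge0$. The Lemma applies with the origin
moved to $\ell$; denote the corresponding energy by $\mathcal E_\ell$.

Split each $\varphi^\pm_x$ into its parts inside and outside $[1,n]$. By Parseval's
identity and (\ref{sos}), the inside parts contribute at most
$C\langle\chi,h\chi\rangle$ to $\sum_{\ell=0}^n\mathcal E_\ell$. The outside parts add
exactly their squared norm times $\|\chi\|^2$ to the terms with $a^\dagger$, and nothing to
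the others. Since $\varphi^-(x)=O(x^{-2})$, they contribute at most
$C\sum_{\ell=0}^n\sum_{y\notin[1,n]}(1+|y-\ell|)^{-4}\|\chi\|^2\le C\|\chi\|^2$.
Summing over the strings gives
$\langle G\rangle\le C(\langle N_f\rangle+\sum_s\langle h_s\rangle)$. Together with
(\ref{chains}), this is (\ref{key}).

We now prove the Lemma. The idea is that a state of low energy keeps large number
fluctuations after it is tilted by $e^{\lambda N/2}$, and that this conflicts with the
bound $N\le N_0$. Let $\theta$ be the indicator of $x\le0$. Tilting changes $a(f)$ into
$a(\tilde f)$ and $a^\dagger(g)$ into $a^\dagger(\tilde g)$, where
\[
\tilde f=(e^{-\lambda/2}\theta+1-\theta)f,\qquad\tilde g=(e^{\lambda/2}\theta+1-\theta)g .
\]
For any $\Lambda$ and $0\le\lambda\le\Lambda$ we shall construct modes $f_j$ in the empty
band and $g_j$ in the filled band, $j=1,2,\dots$, such that $\tilde f_j$ and $\tilde g_j$
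are unit vectors and, for all $K$,
\begin{equation}
\langle\theta\tilde f_j,\tilde g_j\rangle\ge\frac1{30},\qquad
\sum_{i,j\le K}|\langle\tilde f_i,\tilde f_j\rangle\langle\tilde g_j,\tilde g_i\rangle|\le6K .
\label{modes1}
\end{equation}
Moreover, for $d=a(f_j)$ or $d=a^\dagger(g_j)$ and every $\chi$,
\begin{equation}
\|d\chi\|^2\le C_\Lambda e^{6j}\mathcal E(\chi),\qquad
\mathcal E(d\chi)\le C_\Lambda\mathcal E(\chi).
\label{modes2}
\end{equation}
It is essential that only $C_\Lambda$ depends on $\Lambda$.

The modes are wave packets of the functions $x^{-1/2+i\tau}$, familiar from the
entanglement spectrum of a half-line \cite{ch}. Put
\begin{equation}
F(z)=z^{-1/2+i\tau}e^{-(\ln z)^2/2},\qquad0\le\arg z\le\pi,\qquad
\tau=\frac\pi2-\frac{\lambda}{2\pi}.
\end{equation}
On the real axis $F$ is a Schwartz function. It is analytic and rapidly decreasing in
the upper half-plane, so its Fourier transform $\hat F(q)$ vanishes for $q\le0$.

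Let $\tilde F$ be $F$ multiplied by $e^{-\lambda/2}$ on the negative axis. Our choice of
$\tau$ gives
\[
\tilde F(-e^y)=-ie^{-i\pi y}\tilde F(e^y),\qquad e^y|\tilde F(\pm e^y)|^2=e^{-y^2}.
\]
The function $F(-x)$, tilted as a mode $g$, is proportional to $\tilde F(-x)$. After
normalization, two Gaussian integrals give the following, independently of $\lambda$.
The overlap of $\tilde F(x)$ with $\tilde F(-x)$ on the negative axis has modulus
$\frac12e^{-\pi^2/4}>1/25$. The overlap of two copies of $\tilde F$ whose scales differ by
a factor $e^m$ has modulus at most $e^{-m^2/4}$.

To pass to the lattice, let $R_j=R_0e^j$. Define $F_j$ by multiplying the Fourier
transform of $R_j^{-1/2}F(x/R_j)$ by a fixed smooth cutoff $\zeta(q)$, equal to $1$ for
$|q|\le1$ and to $0$ for $|q|\ge2$. For integer $x$ set $f_j(x)\propto i^xF_j(x)$ and
$g_j(x)\propto i^xF_j(-x)$. Their momenta are $\pi/2+q$ and $\pi/2-q$ with $0\le q\le2$,
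so they lie exactly in the required bands.

The cutoff, and the replacement of a function by its value at $x$ on each interval
$(x-1,x]$, cause errors of at most $C_\Lambda/R_j$ in $L^2$ norm. Choose $R_0$ large,
depending on $\Lambda$, and adjust the phase of $g_j$. The first bound in (\ref{modes1})
follows. Each factor in the second is at most $e^{-(i-j)^2/4}+\varepsilon(e^{-i}+e^{-j})$,
with $\varepsilon$ as small as we like. The second bound then follows from
$\sum_me^{-m^2/2}<2.51$.

For (\ref{modes2}), write $f_j=\sum_x\alpha(x)\varphi^+_x$. Then $\hat\alpha(\pi/2+q)$ is
a bounded constant times $R_j^{1/2}\hat F(R_jq)\zeta(q)/\sin q$. Because $\hat F(q)/q$ is a
Schwartz function, $\hat\alpha$ and its first two derivatives have $L^2$ norm at most
$C_\Lambda R_j^3$. Thus $\sum_x(1+x^2)^2|\alpha(x)|^2\le C_\Lambda e^{6j}$, and the Schwarz
inequality gives the first bound. The mode $g_j$ is treated in the same way. The second
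bound holds because $\|d\|\le e^{\Lambda/2}$ and $d$ anticommutes with all
$a(\varphi^+_x)$ and $a^\dagger(\varphi^-_x)$.

Next we bound the fluctuations, using an uncertainty relation as in Ref.~\cite{ps}. Let
$\xi$ be the normalized vector proportional to $e^{\lambda N/2}\chi$, and let $\sigma^2$
be the variance of $N$ in $\xi$. Suppose that
\begin{equation}
\sum_{j\le K}\big(\|a(\tilde f_j)\xi\|^2+\|a^\dagger(\tilde g_j)\xi\|^2\big)\le1 ,
\label{quiet}
\end{equation}
and put $Q=\sum_{j\le K}a^\dagger(\tilde g_j)a(\tilde f_j)$. Then $\|Q\xi\|^2\le K$.
The commutator $[Q,Q^\dagger]$ is at most the squared Hilbert--Schmidt norm of the
one-particle matrix of $Q$. This is at most $6K$ by (\ref{modes1}), so
$\|Q^\dagger\xi\|^2\le7K$. On the other hand,
\[
[Q,N]=\sum_{j\le K}\Big[\langle\theta\tilde f_j,\tilde g_j\rangle
-a(\theta\tilde f_j)a^\dagger(\tilde g_j)-a^\dagger(\theta\tilde g_j)a(\tilde f_j)\Big].
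\]
Therefore
\[
\frac K{30}-\sqrt{2K}\le|\langle\xi,[Q,N]\xi\rangle|
\le\sigma\big(\|Q\xi\|+\|Q^\dagger\xi\|\big)\le4\sigma\sqrt K .
\]
So (\ref{quiet}) implies $\sigma^2\ge\gamma K$ for $K\ge K_0$, with $\gamma=240^{-2}$ and
$K_0=7200$. We now fix $\lambda_*=\sqrt{27/\gamma}$ and $\Lambda=\lambda_*+1$.

For $\chi\ne0$ supported on $N\le N_0$, and any $E>0$ with $E\ge\mathcal E(\chi)$, define
\begin{equation}
u(\lambda)=\ln\big[\langle\chi,e^{\lambda(N-N_0)}\chi\rangle/E\big].
\end{equation}
Then $u'\le0$ and $u''=\sigma^2$. Let $\Phi(\lambda,r)$ be the supremum of $u(\lambda)$
over all choices of $\chi$, $N_0$ and $E$ with $u(0)\le r$. It is nonincreasing in $\lambda$,
nondecreasing in $r$, and at most $r$.

The crucial observation is that $\Phi$ also controls the vectors $d\chi$. These are
supported on $N\le N_0+1$. By (\ref{modes2}), for $j\le K$ they enter the definition of
$\Phi(\lambda,6K)$ with $E$ replaced by $C_\Lambda E$. Each of the $2K$ terms in
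(\ref{quiet}) is thus at most $e^\Lambda C_\Lambda e^{\Phi(\lambda,6K)-u(\lambda)}$. With
$B=\ln(2e^\Lambda C_\Lambda)$, we conclude that for $0\le\lambda\le\Lambda$ and $K\ge K_0$,
\begin{equation}
u(\lambda)\ge\Phi(\lambda,6K)+\ln K+B\quad\Longrightarrow\quad u''(\lambda)\ge\gamma K .
\label{boot}
\end{equation}

We use (\ref{boot}) twice. First we show that, for $0\le\lambda\le\lambda_*$ and $r\ge0$,
\begin{equation}
\Phi(\lambda,r)\le\Psi(\lambda,r)\equiv r(1-\lambda/\lambda_*)^2+\sqrt r+r_0 .
\label{first}
\end{equation}
Here $r_0$ is so large that $r\ge r_0$ implies both
$\lfloor r/12\rfloor\ge\max(K_0,r/13)$ and $\sqrt r-\sqrt{r/2}\ge\ln r+B$. The bound is
trivial for $r\le r_0$, so it suffices to pass from $r/2$ to $r>r_0$.

Let $u(0)\le r$ and $K=\lfloor r/12\rfloor$. By the induction hypothesis,
$\Phi(\lambda,6K)+\ln K+B\le\Psi(\lambda,r)$. Wherever $u>\Psi$, Eq.~(\ref{boot}) then gives
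$u''\ge\gamma r/13>\Psi''$. The difference $u-\Psi$ is negative at $\lambda=0$ and strictly
convex wherever it is positive. If it ever became positive, it would therefore have a
positive slope at $\lambda_*$. This is impossible, since $u'\le0$ and $\Psi'(\lambda_*)=0$.
Hence (\ref{first}) holds.

Second, for $\lambda_*\le\lambda\le\Lambda$ we now know that
$\Phi(\lambda,r)\le\sqrt r+r_0$. Taking $K=\lfloor u^2/24\rfloor$ in (\ref{boot}) gives
$u''\ge\gamma u^2/25$ whenever $u$ exceeds an absolute constant $u_0$. Suppose that
$u(\Lambda)>u_0$. The differential inequality then holds on the whole interval. As
$u'\le0$, it integrates to $u'^2\ge(2\gamma/75)[u^3-u(\Lambda)^3]$. Consequently
\begin{equation}
1=\Lambda-\lambda_*\le\int_{u(\Lambda)}^\infty
\frac{du}{\sqrt{(2\gamma/75)[u^3-u(\Lambda)^3]}}=\frac{C}{\sqrt{u(\Lambda)}} .
\end{equation}
In all cases $u(\Lambda)$ is bounded by an absolute constant. Letting $E$ decrease to
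$\mathcal E(\chi)$ proves the Lemma, and with it (\ref{key}) and (\ref{main}).

The opposite bound comes from an array of the walls of Ref.~\cite{mila}. For even $n$,
the ground state of $-A$ has positive amplitudes and $n/2$ steps to the right. It satisfies
$\langle A\rangle=1/\sin[\pi/(2n+2)]-1\ge2n/\pi-1$. The number of right steps among the
first $\ell$ is distributed as a sum of independent Bernoulli variables \cite{hkpv}. Its
mean is $\ell/2$. Its variance is $O(\ln n)$, because the one-particle density matrix is
$O(1/|x-y|)$. By Bernstein's inequality, the string stays within $C\ln n$ of the line
joining its ends with probability $1-O(n^{-2})$. Projecting on this event and
normalizing changes $\langle A\rangle$ by $O(1)$.

Stack such pieces into vertical walls. Fill the left half of the box with an even number
of them, at an odd spacing $b$ of order $\ln n$ which is large enough to keep them apart.
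Empty $O(n)$ rows at the top and bottom to match the boundary. Then
$v=L^2/(4b)+O(nL)$, and for large $L$ we can place $v$ local pairs in the undisturbed right half.

Give spin up to all unpaired electrons and order the sites row by row, so that
horizontal hops carry no sign. Vertical hops have zero expectation, since the number of
electrons in each row is fixed. For any $t'$, the ground-state energy $E_0$ therefore obeys
\begin{equation}
\limsup_{L\to\infty}\frac{E_0}{L^2}\le\frac1{4b}\Big(U-\frac{4t}\pi+\frac{Ct}{n}\Big).
\label{trial}
\end{equation}
This shows that $U_c\ge4t/\pi$.

We can now collect the results for $|t'|\le\kappa t$. At quarter-filling, (\ref{main})
gives $H\ge(U-4t/\pi)D$, so $U_c=4t/\pi$. For $U>U_c$ a ground state has $D=v=0$ and is a
checkerboard. For a general electron number $N_e=L^2/2+D-v$,
\begin{equation}
H-\mu(N_e-L^2/2)\ge(U-\mu)D+(\mu-U_c)v ,
\end{equation}
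so the checkerboard is stable for $U_c<\mu<U$. For $\mu>U$ it is unstable to adding a
local pair. For $\mu<U_c$ it is unstable to the wall array taken without local pairs.

Next let $\Delta=U_c-U>0$ be small, and take a ground state with definite
$D=\delta L^2$. Choosing $n$ of order $t/\Delta$ in (\ref{trial}) gives
$E_0/L^2\le-c\Delta/\ln(t/\Delta)$ for large $L$. Since $E_0\ge-\Delta D$, the lower bound
in (\ref{onset}) follows. For the upper bound, note that $G$ has $M\ge2D-L$ terms and
that their $g$ add up to at most $L^2/2$. By convexity $G\ge Me^{-\Lambda L^2/(2M)}$.
Then $E_0\le0$ and (\ref{main}) give $\Delta\ge2\kappa t\,e^{-\Lambda/(4\delta)}$ as
$L\to\infty$, which is the required bound.

It remains to bound $U_c$ from above for $t'=t$. Give a credit $(4-k)/4$ to each empty
site with $k$ occupied neighbours. There are $4v$ bonds with both ends empty, so the
credits add up to $2v$. An allowed hop from $p$ to $z$ is flanked by four empty sites,
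two next to $p$ and two next to $z$. We let it draw
\begin{itemize}
\item $3/4$ from $z$, which has $k=1$;
\item $1/4$ from each flanking site next to $z$ that has $k=0$;
\item $1/4$ from each flanking site next to $p$ that has exactly two occupied neighbours
at a right angle, and $1/8$ from each one that has two opposite occupied neighbours.
\end{itemize}
No site is overdrawn. A site with $k=0$ pays at most four hops, and a site with $k=1$
pays one. A payment of the last type requires an occupied neighbour and an empty
neighbour in perpendicular directions. There are two such pairs for $k=2$ at a right
angle, four for $k=2$ in line, and two for $k=3$.

Let $\beta$ and $\beta'$ be the amounts drawn by a hop and by its reverse. A flanking
site contributes $1/4$ to $\beta+\beta'$, unless the site beyond it, at distance $2$ from
the line of the hop, is occupied. In that case it contributes $1/8$. The constraint
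allows this at most once on each side. Thus $\beta+\beta'\ge9/4$ and $\beta,\beta'\ge3/4$,
whence $\beta\beta'\ge9/8$. Summing
\[
2\psi(\eta)\psi(\eta')\le\sqrt{8/9}\,\big[\beta\psi(\eta)^2+\beta'\psi(\eta')^2\big]
\]
over all pairs gives $T_x+T_y\le(4\sqrt2/3)\langle v\rangle$. By (\ref{dia}),
$U_c\le4\sqrt2\,t/3<1.89t$, which completes the proof of the Theorem.

Let us end with the scope of these results. The critical value is exactly independent of
$t'$ over a finite range, and no bundle of walls or liquid preempts the transition
there. The law (\ref{onset}) corresponds to a repulsion that decays exponentially with
the spacing between walls. This is the form expected from Ref.~\cite{orland}, rather than the
stretched exponential of Ref.~\cite{zaanen}. The inequality (\ref{main}) uses only the
moduli of the hopping amplitudes. It therefore holds in an orbital magnetic field, and,
with $D=0$, for spinless fermions and hard-core bosons.

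Two questions are not settled. First, the constant $\kappa$ produced by our proof is
extremely small, and we have not determined $U_c$ at $t'=t$. If the numerical estimate
for bosons \cite{hz} is correct, no argument that ignores statistics can extend
$U_c=4t/\pi$ to that point. Second, we have located the closing of the charge gap but
have not shown that the phase below $U_c$ conducts. At $V=+\infty$ the local pairs are
immobile and may pin the walls.

\end{document}
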